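# Local solvability of invariant differential operators on Riemannian homogeneous spaces

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $X=G/K$ be a homogeneous space of a connected Lie group, with $K$ compact and connected. We determine all $X$ on which every non-zero invariant differential operator is locally solvable. There are two classes. The first consists of the locally symmetric spaces whose invariant operators have parallel coefficients. The second consists of the real hyperbolic spaces, acted upon by sufficiently large groups of similarities of the boundary. On every other space, even if the invariant operators commute, we construct one which is not locally solvable. The main step is to produce peak functions from a boundary face of the moment cone.

## Introduction

A non-zero differential operator with constant coefficients is locally solvable, by the theorem of Malgrange and Ehrenpreis. Lewy's unsolvable operator [L57], on the other hand, is invariant under the Heisenberg group. It is an old problem to decide when invariance under a transitive group implies solvability; see Helgason's survey [H77]. The answer is positive for symmetric spaces of non-compact type [H64] and for bi-invariant operators on Lie groups [D77]. In this paper we classify the Riemannian homogeneous spaces $X=G/K$ for which it is positive.

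Two sources of counterexamples are known. The first is Hörmander's bracket condition. Cerezo and Rouvière [CR69] used it for $K=\{\mathbf 1\}$ to show that $G$ must be abelian or have an abelian normal subgroup of codimension one. This condition gives no information when the invariant operators commute. The second source is the presence of many null solutions, as for the Kohn Laplacian [GKS75] and for homogeneous operators on nilpotent groups [CR81]. We know of no earlier result which applies to general $X$, or even to all commutative spaces of compact groups.

Our result is Theorem 1.1.2. For unimodular $G$ it is a converse to Helgason's theorem: local solvability of all invariant operators forces $X$ to be locally symmetric. For non-unimodular $G$ exactly one further family occurs.

In Section 1 we formulate the obstruction in terms of peak functions and show how it passes from smaller spaces to $X$. Section 2 treats compact groups. There we compare the moment cone of $T^*X$ with the chambers of Knop's little Weyl group. A facet which does not lie in a reflecting hyperplane yields peak functions, and if no such facet exists, then all invariant tensors are parallel. Section 3 extends this to reductive groups, where a second obstruction appears in split rank one. General groups are the subject of Section 4. In Section 5 we prove solvability for the exceptional family. Solvability on symmetric spaces follows from classical arguments, which we recall in the appendix.

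## 1. Invariant operators and peak functions

This section contains the statement of the theorem and the tools which are used throughout.

### 1.1. Notation and the main theorem

Let $G$ be a connected Lie group, $K$ a connected compact subgroup, $X=G/K$, $o=K$ and $n=\dim X$. Fix a $K$-invariant decomposition $\mathfrak g=\mathfrak k+\mathfrak q$, and write $\mathbb D(X)$ for the algebra of invariant differential operators with complex coefficients.

The real invariant polynomial functions on $T^*X$ form a Poisson algebra $\mathcal P(X)=\mathbb R[\mathfrak q^*]^K$. Up to a conventional sign, its bracket is
$$\{p,p'\}(\xi)=\xi([dp_\xi,dp'_\xi])\qquad(\xi\in\mathfrak q^*=\mathfrak k^\perp).\tag{1.1.1}$$
Every homogeneous element of $\mathcal P(X)$ is the principal symbol of an invariant operator. We also regard it as a symmetric tensor field. The Krull dimension $r(X)$ of $\mathcal P(X)$ is the codimension of a generic $K$-orbit in $\mathfrak q$.

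We call $D\in\mathbb D(X)$ *locally solvable* if $C_c^\infty(\Omega)\subseteq D\mathcal D'(\Omega)$ for some neighborhood $\Omega$ of $o$. All these notions depend only on $(\mathfrak g,\mathfrak k)$, so we may pass freely to coverings.

**Definition 1.1.1.** (a) $X$ is of *type (S)* if, for some invariant metric, it is locally symmetric and all elements of $\mathcal P(X)$ are parallel.

(b) $X$ is of *type (H)* if there are local coordinates $(t,x)\in\mathbb R\times\mathbb R^{n-1}$ in which $\mathbb D(X)$ is generated by $\partial_t$ and $e^{2t}\Delta_x$ if $n\ge3$, or by $\partial_t$ and $e^t\partial_x$ if $n=2$.

The model for type (H) is the hyperbolic upper half space with its group of Euclidean similarities.

**Theorem 1.1.2.** *Every non-zero $D\in\mathbb D(X)$ is locally solvable if and only if $X$ is of type (S) or of type (H).*

Local symmetry is in fact a consequence of the other condition in (a).

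**Lemma 1.1.3.** *If all elements of $\mathcal P(X)$ are parallel for some invariant metric, then $X$ is of type (S).*

**Proof.** Invariant polynomials separate $K$-orbits, so every holonomy orbit lies in a $K$-orbit. Let $X_1$ be a non-flat irreducible de Rham factor of the universal covering. If its holonomy group is not transitive on the unit sphere, then $X_1$ is symmetric by the Berger–Simons theorem [S62]. Otherwise $K$ is transitive on that sphere. Then $X_1$ is isotropic, hence symmetric [W67, §8.12]. ∎

### 1.2. Peaks

Write $\|\cdot\|_j$ for the $C^j$-norm in a chart at $o$.

**Definition 1.2.1.** An operator $D$ *has peaks* if for every neighborhood $\Omega$ of $o$ and every $N$ there are $u_\tau\in C_c^\infty(\Omega)$, $\tau\ge1$, with
$$u_\tau(o)=1,\qquad \|u_\tau\|_j=O(\tau^j)\ \ (j\geq 0),\qquad \|Du_\tau\|_N=O(\tau^{-N}).$$
We call $X$ *unobstructed* if no non-zero element of $\mathbb D(X)$ has peaks.

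**Lemma 1.2.2.** *If all non-zero elements of $\mathbb D(X)$ are locally solvable, then $X$ is unobstructed.*

**Proof.** Let $0\neq D\in\mathbb D(X)$. Its transpose with respect to the invariant measure is invariant, hence locally solvable. By [Hö63, Lemma 6.1.2] there are $\Omega$, $k$ and $C$ with
$$\Big|\int fv\Big|\le C\|f\|_k\|Dv\|_k\qquad(f,v\in C_c^\infty(\Omega)).$$
If $D$ has peaks, take $v=u_\tau$ and $f=\overline{u_\tau}$. The left side is at least $c\tau^{-n}$, and the right side is $O(\tau^{k-N})$. This is impossible for $N>n+k$. ∎

We use Hörmander's construction in the following form ([Hö63, §6.1], [DSZ04]).

**Lemma 1.2.3.** *Let $P=\sum a_\alpha(x,h)(hD_x)^\alpha$ be a differential operator near $0\in\mathbb R^n$, with coefficients smooth in $x$ and polynomial in $h$. Suppose that $a=\sum a_\alpha(x,0)\eta^\alpha$ vanishes at $(0,\eta_0)$ and that $\{\operatorname{Re}a,\operatorname{Im}a\}<0$ there. Then for every $N$ there is a finite sum $u_h=e^{i\varphi/h}\sum h^jb_j$, supported in any given neighborhood of $0$, with $\operatorname{Im}\varphi\ge c|x|^2$, $u_h(0)=1$ and $\|Pu_h\|_N=O(h^N)$.* ∎

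### 1.3. The Poisson bracket

Fix an invariant norm $|\xi|$. Let $\mathcal P_0$ be the set of functions $p/|\xi|^d$ with $p\in\mathcal P(X)$ homogeneous of degree $d$.

**Proposition 1.3.1.** *Let $X$ be unobstructed.*

*(i) The elements of $\mathcal P_0$ Poisson commute.*

*(ii) If $G$ is unimodular, then $\mathcal P(X)$ and $\mathbb D(X)$ are commutative.*

**Proof.** (i) Let $a,a'\in\mathcal P_0$ and $|\xi_0|=1$. It suffices to treat $a^2$ and $a'^2$, so we may assume that $a=p/|\xi|^d$ and $a'=p'/|\xi|^d$ with the same even $d$. After subtracting constants, $p(\xi_0)=p'(\xi_0)=0$. Then $\{a,a'\}(\xi_0)=\{p,p'\}(\xi_0)$. If this is non-zero, then Lemma 1.2.3 gives peaks for an invariant operator with principal symbol $p+ip'$ or $p-ip'$.

(ii) We may assume $n\geq2$. Since $\operatorname{tr}\operatorname{ad}=0$ and $[\mathfrak k,\mathfrak q]\subseteq\mathfrak q$, integration by parts in (1.1.1) shows that $\int_{\mathfrak q^*}\{f,a\}\,d\xi=0$ for $a\in\mathcal P_0$ and $K$-invariant $f\in C_c^\infty(\mathfrak q^*\setminus0)$. Put $b=\{|\xi|,a\}\in\mathcal P_0$ and $f=\chi(|\xi|)b$. By (i),
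$$\int\chi'(|\xi|)\,b(\xi)^2\,d\xi=0\qquad(\chi\in C_c^\infty(0,\infty)).$$
Hence $b=0$, and $\mathcal P(X)$ is commutative. By Rybnikov's theorem [R03] this implies that $\mathbb D(X)$ is commutative. ∎

### 1.4. Passing to smaller spaces

**Lemma 1.4.1.** *Let $K\subseteq G_1\subseteq G$ with $G_1$ closed and connected. If $X$ is unobstructed, then so is $X_1=G_1/K$.*

**Proof.** An operator in $\mathbb D(X_1)$ defines an invariant operator along the fibers of $X=G\times_{G_1}X_1$. In a local trivialization, multiply its peak functions by a fixed cut-off function on the base. ∎

**Lemma 1.4.2. (Descent)** *Let $Y$ be another space as in Subsection 1.1 and $\mathfrak s$ a Euclidean vector space. Let $\pi=(\pi_1,\pi_2)$ be a submersion from a neighborhood of $o$ to $\mathfrak s\times Y$ with $\pi(o)=(0,o_Y)$. Assume:*

*(a) For each $D\in\mathbb D(X)$ there is $D^\pi\in\mathcal B:=\mathbb D(\mathfrak s)\otimes\mathbb D(Y)$ with $D(f\circ\pi)=(D^\pi f)\circ\pi$.*

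*(b) $r(X)=\dim\mathfrak s+r(Y)$.*

*(c) There is $\lambda\in\mathfrak s$ such that, for $b=\langle\lambda,\pi_1\rangle$, the form $db_x$ is non-zero on $\mathfrak k\cdot x$ whenever $x\ne o$ and $\pi(x)=\pi(o)$.*

*If $X$ is unobstructed, then so is $Y$.*

**Proof.** Suppose that $0\ne D_0\in\mathbb D(Y)$ has peaks, and put $r=r(X)$. The operators of order $\le d$ in $\mathbb D(X)$ span a space of dimension at least $cd^r$. By (b), those in $\mathcal B$ span a subspace of dimension $O(d^{r-1})$ in $\mathcal B/\mathcal BD_0$. Hence there is $D\neq0$ with $D^\pi=BD_0$ for some $B\in\mathcal B$, of order $m$ say.

Consider a small shell $\Sigma=\{\varepsilon\le d(x,o)\le2\varepsilon\}$; it is $K$-invariant. By (c) and compactness, $\pi(o)$ has a neighborhood $\Omega_1\times\Omega_2$ such that $db|_{\mathfrak k\cdot x}$ is bounded away from zero on $\Sigma\cap\pi^{-1}(\Omega_1\times\Omega_2)$. Choose $\chi\in C_c^\infty(\Omega_1)$ with $\chi(0)=1$. Choose peak functions $v_\tau\in C_c^\infty(\Omega_2)$ for $D_0$, with $4N+2m$ in place of $N$. Put
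$$U_\tau(x)=\int_Ke^{i\tau^2b(kx)}\,\chi(\pi_1(kx))\,v_\tau(\pi_2(kx))\,dk .$$
Then $U_\tau(o)=1$, $\|U_\tau\|_j=O(\tau^{2j})$ and $\|DU_\tau\|_N=O(\tau^{-2N})$.

For $x\in\Sigma$ the phase has no critical point on the support of the amplitude, and each integration by parts in $k$ gains a factor $\tau^{-1}$. Thus $U_\tau$ and all its derivatives decrease rapidly on $\Sigma$. Cutting off inside $\Sigma$, we obtain peaks for $D$ with parameter $\tau^2$. ∎

## 2. Compact groups

In this section $G$ is compact and $X$ is unobstructed. We show that $X$ is of type (S). We identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant inner product and take $\mathfrak q=\mathfrak k^\perp$.

### 2.1. Conical functions and the moment cone

By Proposition 1.3.1, $C^\infty(X)$ is multiplicity free, so $G_{\mathbb C}/K_{\mathbb C}$ is an affine spherical variety [V01]. Let $\mathfrak t$ be a Cartan subalgebra with closed chamber $\mathfrak t_+$. For $\xi\in\mathfrak g$ let $\mu(\xi)\in\mathfrak t_+$ be its dominant conjugate. The map $\mu$ is $1$-Lipschitz.

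Each irreducible constituent of $C^\infty(X)$ contains a function $f_\nu$, unique up to a scalar, which is killed by the negative root spaces and satisfies
$$f_\nu(\exp Z\cdot x)=e^{i\langle\nu,Z\rangle}f_\nu(x)\qquad(Z\in\mathfrak t).$$
The function $|f_\nu|$ is invariant under the centralizer $G_\nu$. Let $\Lambda\subseteq\mathfrak t_+$ be the set of these $\nu$, let $\mathfrak a$ be its span, and let $\mathcal C$ be the convex cone it generates. We need three known facts.

**(F1)** $\Lambda$ is a finitely generated monoid, and $f_\nu f_{\nu'}$ is a non-zero multiple of $f_{\nu+\nu'}$.

**(F2)** (Knop [K94]) We have $Df_\nu=\gamma_D(\nu)f_\nu$, where $\gamma_D$ is a polynomial on $\mathfrak a$ whose degree is the order of $D$. The map $D\mapsto\gamma_D$ is an isomorphism onto the invariants of a finite group of affine maps. The linear parts of these maps form an orthogonal reflection group $W$.

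**(F3)** The map $\mu$ induces a bijection $\mathfrak q/K\to\mathcal C$. This is the convexity and connectedness theorem for the multiplicity free Hamiltonian manifold $T^*X$; see [GS84], [Sj98], [K11].

Taking terms of top degree in (F2) gives an isomorphism $p\mapsto\hat p$ from $\mathcal P(X)$ onto $\mathbb R[\mathfrak a]^W$. We call the reflecting hyperplanes of $W$ *mirrors*.

**Lemma 2.1.1.** *(i) $p=\hat p\circ\mu$ on $\mathfrak q$ for all $p\in\mathcal P(X)$.*

*(ii) If $\nu\in\Lambda\cap\mathfrak q$, then $|f_\nu|$ attains its maximum exactly on $G_\nu\cdot o$.*

**Proof.** Let $\nu\in\Lambda$, and let $x=g\cdot o$ be a maximum point of $|f_\nu|$. The linear form $Z\mapsto df_\nu(Z\cdot x)/(if_\nu(x))$ is real on $\mathfrak g$. It vanishes on the negative root spaces, hence on all root spaces, and so it equals $\nu$. It also vanishes on $\operatorname{Ad}(g)\mathfrak k$. Thus $\xi=\operatorname{Ad}(g^{-1})\nu$ lies in $\mathfrak q$.

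Applying an operator with symbol $p$ to $f_\nu^k$ and letting $k\to\infty$ gives $p(\xi)=\hat p(\nu)$. By homogeneity and compactness, every $\nu\in\mathcal C$ has a conjugate $\xi\in\mathfrak q$ with $p(\xi)=\hat p(\nu)$ for all $p$. Now (i) follows from (F3). If $\nu\in\mathfrak q$, then (F3) also shows that $g\in G_\nu K$, which proves (ii). ∎

Any given $\xi\in\mathfrak q$ lies in $\mathfrak t_+$ for a suitable choice of $(\mathfrak t,\mathfrak t_+)$. We make such choices without further comment.

**Lemma 2.1.2.** *Let $\xi\in\mathfrak q\cap\mathfrak t_+$ lie on no mirror. Then $\mu|_{\mathfrak q}$ is smooth near $\xi$, and its differential at $\xi$ is the orthogonal projection $\mathfrak q\to\mathfrak g_\xi$.*

**Proof.** Basic invariants of $W$ are local coordinates on $\mathfrak a$ near $\xi$. Smoothness therefore follows from Lemma 2.1.1(i).

Let $\eta\in\mathfrak q$ have projection $\eta_0\in\mathfrak g_\xi$. Let $\eta^+\in\mathfrak t$ be the $G_\xi$-conjugate of $\eta_0$ which is dominant for the roots of $\mathfrak g_\xi$. As $\mathfrak g=\mathfrak g_\xi\oplus[\mathfrak g,\xi]$, we have
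$$\mu(\xi+t\eta)=\xi+t\eta^++O(t^2)\qquad(t\searrow0).$$
Smoothness gives $(-\eta)^+=-\eta^+$. Thus $\eta^+$ is both dominant and antidominant, hence central in $\mathfrak g_\xi$, and $\eta_0=\eta^+$. ∎

### 2.2. The facets of the moment cone

The next proof follows the pattern of Lewy's example: the null solutions are holomorphic functions of a few first integrals.

**Proposition 2.2.1.** *Every facet of $\mathcal C$ lies in a mirror.*

**Proof.** Suppose that some facet does not, and let $\mathfrak f\subset\mathfrak a$ be the hyperplane it spans. Choose $\xi\in\Lambda$ in the relative interior of this facet and on no mirror. By (F3) we may assume $\xi\in\mathfrak q$.

Since $\mu(\mathfrak q)=\mathcal C$, the differential of $\mu|_{\mathfrak q}$ at $\xi$ takes values in $\mathfrak f$. By Lemma 2.1.2 its image is the orthogonal complement of $\mathfrak k\cap\mathfrak g_\xi$ in $\mathfrak g_\xi$. Therefore
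$$\mathfrak g_\xi=\mathfrak f+(\mathfrak k\cap\mathfrak g_\xi).\tag{2.2.1}$$

Put $\nu_0=\xi$, and choose $\nu_1,\dots,\nu_s\in\Lambda$ spanning $\mathfrak f$. By Lemma 2.1.1(ii), $f_\xi(o)\ne0$. Some multiple of $\xi$ is the sum of a positive multiple of $\nu_j$ and an element of $\Lambda$, so (F1) gives $f_{\nu_j}(o)\ne0$. Hence, after normalization, $f_{\nu_j}=e^{iw_j}$ near $o$, with $w_j$ analytic and $w_j(o)=0$.

By Lemma 2.1.1(ii) and (2.2.1), $\operatorname{Im}w_0\ge0$, and the zeros of $\operatorname{Im}w_0$ near $o$ are the points $\exp Z\cdot o$ with $Z\in\mathfrak f$ small. At these points $w_j=\langle\nu_j,Z\rangle$ is real. Łojasiewicz's inequality therefore gives $m\geq1$ and $C$ with
$$\sum_{j\ge1}|\operatorname{Im}w_j|^{2m}\le C\operatorname{Im}w_0$$
near $o$. Also $\operatorname{Re}z^{2m}\ge\frac12|z|^{2m}-C'|\operatorname{Im}z|^{2m}$ for all $z\in\mathbb C$. So for small $\varepsilon>0$ the function $\psi=w_0+i\varepsilon\sum_{j\ge1}w_j^{2m}$ satisfies
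$$\operatorname{Im}\psi\ge\tfrac12\operatorname{Im}w_0+\tfrac\varepsilon2\sum_{j\geq1}|w_j|^{2m}.$$
Near $o$, the right side vanishes only at $o$.

By (F2) there is $D\ne0$ with $\gamma_D|_{\mathfrak f}=0$: multiply the transforms of a linear equation of $\mathfrak f$ under the finite group. By (F1), $D$ kills all polynomials in $f_{\nu_0},\dots,f_{\nu_s}$. It thus kills all convergent power series in the $f_{\nu_j}-1$, and in particular $e^{i\tau\psi}$. If $\chi$ is a cut-off function equal to $1$ near $o$, then $D(\chi e^{i\tau\psi})$ is exponentially small. So $D$ has peaks, a contradiction. ∎

**Example 2.2.2.** For $X={\rm U}(2)/{\rm U}(1)=S^3$, the cone $\mathcal C$ is a quadrant inside a half plane which is a chamber of $W$. The functions attached to the two facets are the powers of $z_1$ and of $\bar z_2$. We recover the unsolvability of the Kohn Laplacian.

### 2.3. Invariant tensors are parallel

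**Theorem 2.3.1.** *If $G$ is compact and $X$ is unobstructed, then $X$ is of type (S).*

**Proof.** By Proposition 2.2.1, $\mathcal C$ contains a chamber of $W$. Let $e_1,\dots,e_r$ be an orthonormal basis of $\mathfrak a$, and put $\mu_i=\langle\mu,e_i\rangle|_{\mathfrak q}$. For $\xi\in\mathfrak q$ with $\nu=\mu(\xi)$ on no mirror, consider the Gram matrix
$$A(\nu)=\big(\langle\nabla\mu_i(\xi),\nabla\mu_j(\xi)\rangle\big)_{i,j}.$$
We have $0\le A\le\mathbf 1$ because $\mu$ is $1$-Lipschitz. From $|\xi|^2=\sum\mu_j^2$ we get $\xi=\sum\mu_j\nabla\mu_j$, and Euler's relation then gives $A(\nu)\nu=\nu$.

Let $\hat p_1,\dots,\hat p_r$ be basic invariants with Jacobian matrix $J$. The functions $g_{ij}=\langle\nabla p_i,\nabla p_j\rangle$ lie in $\mathcal P(X)$, and Lemma 2.1.1(i) gives
$$A=J^{-1}(\hat g_{ij})(J^{-1})^t .$$
So $A$ extends to a $W$-equivariant rational function on $\mathfrak a$. Its denominator $(\det J)^2$ is a product of real linear forms. It is bounded on one chamber, hence on all of them. It is therefore a bounded polynomial, that is, a constant. From $A(\nu)\nu=\nu$ we conclude that $A=\mathbf 1$.

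Take $\xi\in\mathfrak q\cap\mathfrak t_+$ on no mirror. By Lemma 2.1.2, $\nabla\mu_i(\xi)$ is the projection of $e_i$ to $\mathfrak q$. It has length one, so $e_i\in\mathfrak q$. Hence $\nabla p(\xi)\in\mathfrak a$ for every $p\in\mathcal P(X)$, and
$$[\xi,\nabla p(\xi)]=0 .$$
By density this holds for all $\xi\in\mathfrak q$. For the normal metric, the covariant derivative of $p$ in the direction $Z\in\mathfrak q$ is
$$\xi\mapsto\pm\tfrac12\langle\nabla p(\xi),[Z,\xi]\rangle=\pm\tfrac12\langle[\xi,\nabla p(\xi)],Z\rangle=0 .$$
Lemma 1.1.3 completes the proof. ∎

## 3. Reductive groups

Now let $\mathfrak g$ be reductive and $X$ unobstructed. We descend first to a compact space and then to spaces of split rank one.

After dividing by a discrete torsion free central subgroup, we may assume that $G$ has compact center. Let $\tilde K\supseteq K$ be maximal compact, with Cartan involution $\theta$ and decomposition $\mathfrak g=\tilde{\mathfrak k}+\mathfrak p$. Let $B$ be an invariant form which is negative on $\tilde{\mathfrak k}$ and positive on $\mathfrak p$. In this section $\mathfrak a$ denotes a maximal abelian subspace of $\mathfrak p$, and $M$ the identity component of its centralizer in $\tilde K$. Put $F=\tilde K/K$.

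### 3.1. Descent to Levi subgroups

**Lemma 3.1.1.** *$K$ and $\tilde K$ have the same orbits on $\mathfrak p$. In particular, $\tilde{\mathfrak k}=\mathfrak k+\tilde{\mathfrak k}_\lambda$ for all $\lambda\in\mathfrak p$.*

**Proof.** Write $\tilde{\mathfrak k}=\mathfrak k\oplus\mathfrak r$ and $\mathfrak q=\mathfrak r\oplus\mathfrak p$. For $p\in\mathbb R[\mathfrak p]^K$, formula (1.1.1) gives
$$\{p(\xi_{\mathfrak p}),|\xi_{\mathfrak r}|^2\}=\pm2\,dp_{\xi_{\mathfrak p}}([\xi_{\mathfrak r},\xi_{\mathfrak p}]).$$
This vanishes by Proposition 1.3.1(ii), so $p$ is $\tilde K$-invariant. ∎

Let $\lambda\in\mathfrak a$, and let $\mathfrak s\subseteq\mathfrak a$ be the common kernel of the restricted roots which vanish on $\lambda$. The centralizer of $\lambda$ is an orthogonal sum $\mathfrak s\oplus\mathfrak l_\lambda$. Let $L_\lambda$ be the analytic subgroup for $\mathfrak l_\lambda$, and put $Y_\lambda=L_\lambda/(K\cap L_\lambda)_0$.

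**Proposition 3.1.2.** *$Y_\lambda$ is unobstructed.*

**Proof.** Let $\mathfrak n$ be the sum of the root spaces which are positive on $\lambda$, and put $N=\exp\mathfrak n$. By Lemma 3.1.1, the map
$$N\times\mathfrak s\times Y_\lambda\to X,\qquad(u,Z,y)\mapsto u\exp(Z)y,$$
is a local diffeomorphism. Let $\pi$ be the projection to $\mathfrak s\times Y_\lambda$. We check the hypotheses of Lemma 1.4.2.

Condition (a) holds because invariant operators preserve $N$-invariant functions. The slice representation of $K$ at $\lambda\in\mathfrak q$ is, infinitesimally, the sum of the trivial representation $\mathfrak s$ and the isotropy representation of $Y_\lambda$. This gives (b).

For $x=u\cdot o$ and $Z\in\mathfrak g$ we have $db(Z\cdot x)=B(\operatorname{Ad}(u)\lambda,Z)$. Here $\operatorname{Ad}(u)\lambda=\lambda+E$ with $E\in\mathfrak n$, and $E\neq0$ if $u\ne\mathbf 1$. This vector is orthogonal to $\tilde{\mathfrak k}_\lambda$. If it is orthogonal to $\mathfrak k$ as well, then $E\in\mathfrak p\cap\mathfrak n=\{0\}$. This proves (c). ∎

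**Corollary 3.1.3.** *$M$ is transitive on $F$, and $C^\infty(F)$ is multiplicity free under $M$. Every $M$-invariant differential operator on $F$ is $\tilde K$-invariant.*

**Proof.** Transitivity follows from Lemma 3.1.1. For regular $\lambda$ we have $L_\lambda=M$, and $Y_\lambda$ is a finite covering of $F$. By Section 2, $C^\infty(F)$ is multiplicity free and all $M$-invariant symmetric tensors are parallel. In particular a $\tilde K$-invariant metric is parallel, so $\tilde K$ preserves the connection.

Let $Z$ be a vector field from $\tilde{\mathfrak k}$ and $T$ a parallel tensor. Then $\mathcal L_ZT$ is parallel. For parallel $T'$, the constant $\langle\mathcal L_ZT,T'\rangle$ is a contraction of $\nabla Z$ with a parallel tensor, hence a divergence. It vanishes because $F$ is compact. Thus $\mathcal L_ZT=0$. Finally, an $M$-invariant operator is a sum of covariant derivatives contracted with $M$-invariant symmetric tensors. ∎

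### 3.2. Split rank one

**Proposition 3.2.1.** *For every restricted root $\alpha$ and every $E\in\mathfrak g^\alpha$, the element $E+\theta E$ acts trivially on $F$.*

**Proof.** Suppose first that $2\alpha$ is a root. The $\mathfrak{sl}(2)$-subalgebra attached to a vector of $\mathfrak g^{2\alpha}$ yields an element $\sigma\in\tilde K$ which centralizes $M$ and acts by $-1$ on $\mathfrak g^{\pm\alpha}$. The irreducible $M$-submodules of $C^\infty(F)$ are joint eigenspaces of the center of $\mathcal U(\mathfrak m_{\mathbb C})$. By Corollary 3.1.3 they are $\tilde K$-stable, and $\sigma$ acts on each of them by a scalar. Hence $E+\theta E$ acts by zero.

It remains to treat a root $\beta$ for which $2\beta$ is not a root. Choose $\lambda$ so that only multiples of $\beta$ vanish on it. Then $\mathfrak p'=\mathfrak p\cap\mathfrak l_\lambda$ has rank one. Let $\mathfrak a\cap\mathfrak p'=\mathbb RH$, normalized by $\beta(H)=2$ and $|H|=1$. Put
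$$m_1=\dim\mathfrak g^{\beta/2},\qquad m_2=\dim\mathfrak g^\beta,\qquad d=\dim\mathfrak p'=1+m_1+m_2 .$$
Choose root vectors $E_i$ such that $H$ and the $X_i=E_i-\theta E_i$ form an orthonormal basis of $\mathfrak p'$, and put $Z_i=E_i+\theta E_i$. The operator
$$Q=-\sum_{E_i\in\mathfrak g^\beta}Z_i^2$$
on $F$ is $M$-invariant, hence $\tilde K$-invariant. We must show that $Q=0$. Assume the contrary; then its principal symbol $q$ is non-negative and non-zero at every point.

Let $K'=(\tilde K_\lambda)_0$. Locally $Y_\lambda=L_\lambda\times_{K'}F$, which we identify with $\mathfrak p'\times F$ through $(V,y)\mapsto[\exp V,y]$. Both $Q$, acting on $y$, and the horizontal Laplacian $\Delta=H^2+\sum X_i^2$ belong to $\mathbb D(Y_\lambda)$.

We compute $\Delta$ on functions of $t=|V|$ and $y$. Let $a=\exp tH$, and let $s$ be the value on $tH$ of the root belonging to $E_i$. Then
$$X_i=\coth s\cdot Z_i-(\sinh s)^{-1}\operatorname{Ad}(a^{-1})Z_i .$$
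On our functions, left and right translation of $a$ by an element of $K'$ have the same effect. So at $a$ the operator $X_i^2$ contributes its usual radial term together with
$$\frac{(\cosh s-1)^2}{\sinh^2s}Z_i^2=\tanh^2(s/2)\,Z_i^2 .$$
The $Z_i$ belonging to $\beta/2$ act trivially by the first part. As $Q$ is $K'$-invariant and $K'$ is transitive on the unit sphere of $\mathfrak p'$, we obtain at all points with $V\ne0$
$$\Delta=\partial_t^2+(m_1\coth t+2m_2\coth2t)\partial_t-\tanh^2t\cdot Q .$$
The variable $r=\log\cosh t$ is smooth on $\mathfrak p'$ and comparable to $|V|^2$ near $0$. In this variable,
$$\Delta=d\,\partial_r+(1-e^{-2r})P,\qquad P=\partial_r^2+(m_2-1)\partial_r-Q .$$
Since $P$ commutes with $\partial_r$, the non-zero invariant operator
$$D=\Delta^2+(m_2-1)d\,\Delta-d^2Q$$
acts on functions of $(r,y)$ as a left multiple of $P$.

Choose analytic coordinates $y$ at the base point of $F$ and a covector $\eta$ with $q(\eta)>0$. By the Cauchy–Kovalevskaya theorem we can solve
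$$\partial_r\varphi=i\sqrt{q(d_y\varphi)},\qquad\varphi(0,y)=\langle\eta,y\rangle+i|y|^2 .$$
Then $\operatorname{Im}\varphi\ge c(r+|y|^2)$ for small $y$ and small $r\ge0$. The surface $r=0$ is non-characteristic for the transport equations of $P$. Solving them with $b_0=1$ and $b_j=0$ $(j\ge1)$ on $r=0$, we get
$$P\Big(e^{i\tau\varphi}\sum_{j\le J}\tau^{-j}b_j\Big)=\tau^{-J}e^{i\tau\varphi}Pb_J .$$
Here $J$ is arbitrary. After a cut-off, these functions are peaks for $D$. This contradicts Proposition 3.1.2. ∎

**Theorem 3.2.2.** *If $\mathfrak g$ is reductive and $X$ is unobstructed, then $X$ is of type (S).*

**Proof.** Let $\mathfrak k_0\subseteq\mathfrak k$ be the kernel of the action of $\tilde{\mathfrak k}$ on $F$. By Proposition 3.2.1, its orthogonal complement is an ideal of $\tilde{\mathfrak k}$ contained in $\mathfrak m$. This ideal centralizes $\operatorname{Ad}(\tilde K)\mathfrak a=\mathfrak p$, so it is orthogonal to $[\mathfrak p,\mathfrak p]$. Hence $[\mathfrak p,\mathfrak p]\subseteq\mathfrak k$.

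Thus $(\mathfrak g,\mathfrak k)$ is the direct sum of the symmetric pair $([\mathfrak p,\mathfrak p]+\mathfrak p,[\mathfrak p,\mathfrak p])$ and a pair belonging to $F$. On both factors all invariant symmetric tensors are parallel. ∎

## 4. General Lie groups

For unimodular $G$ we reduce to Section 3 by means of Vinberg's structure theorem. The non-unimodular case is then a question about a single derivation.

### 4.1. Two-step nilpotent groups

That a null solution in the Schwartz space obstructs the solvability of a homogeneous operator is an idea of Corwin and Rothschild [CR81].

**Lemma 4.1.1.** *Let $N$ be simply connected, two-step nilpotent and non-abelian, and let $K$ act on $N$ by automorphisms. Then $(N\rtimes K)/K$ is not unobstructed.*

**Proof.** Write $\mathfrak n=\mathfrak v\oplus\mathfrak z$ with $\mathfrak z=[\mathfrak n,\mathfrak n]$, orthogonally for a $K$-invariant inner product. Let $(x,z)$ be exponential coordinates, and let $X_i$ be the left-invariant fields of an orthonormal basis of $\mathfrak v$.

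For $\zeta\in\mathfrak z^*$ define $J_\zeta$ by $\langle J_\zeta x,x'\rangle=\zeta([x,x'])$. Let $2m>0$ be the generic rank of $J_\zeta$. For generic $\zeta$, let $\pm i\lambda_1,\dots,\pm i\lambda_m$, with $\lambda_j>0$, be its non-zero eigenvalues, and let $\Pi_\zeta$ be the projection onto its kernel. Both
$$e(\zeta)=\prod_j\lambda_j^2\qquad\text{and}\qquad A(\zeta)=e(\zeta)(\mathbf 1-\Pi_\zeta)=e(\zeta)\mathbf 1-\prod_j(J_\zeta^2+\lambda_j^2)$$
are polynomial in $\zeta$. Put $R=-\sum A_{ik}(\zeta)X_iX_k$ and
$$D=\prod_{\epsilon\in\{\pm1\}^m}\Big(R-e(\zeta)\sum_j\epsilon_j\lambda_j\Big).$$
As a polynomial in $R$, this has coefficients which are polynomial in $\zeta$. With $\zeta=-i\partial_z$ it becomes an invariant differential operator. It is non-zero, since its principal symbol is a power of that of $R$. It is homogeneous for the dilations $(x,z)\mapsto(sx,s^2z)$.

The operator $R$ acts on
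$$e^{i\zeta(z)}\exp\big(-\tfrac14\langle|J_\zeta|x,x\rangle-|\Pi_\zeta x|^2\big)$$
by the scalar $e(\zeta)\sum\lambda_j$. Integrate these functions against a smooth probability density with compact support in the set of generic $\zeta$. The result is a Schwartz function $u$ with $Du=0$ and $u(0)=1$. After a cut-off, the functions $u(\sqrt\tau x,\tau z)$ are peaks for $D$. ∎

### 4.2. Unimodular groups

**Theorem 4.2.1.** *If $G$ is unimodular and $X$ is unobstructed, then $X$ is of type (S).*

**Proof.** By Proposition 1.3.1, $\mathbb D(X)$ is commutative. We may assume that $X$ is simply connected and that the action is effective. Vinberg's theorem ([V01], see also [W07, Ch. 13]) then says that, up to local isomorphism, $G=N\rtimes L$, where $N$ is simply connected and at most two-step nilpotent, $L\supseteq K$ is reductive, and $\mathbb R[\mathfrak n]^L=\mathbb R[\mathfrak n]^K$.

By Lemmas 1.4.1 and 4.1.1, $N$ is a vector group $V$. The group $L$ acts orthogonally on $V$ and has the same orbits as $K$. Thus $X=V\times L/K$ carries an invariant product metric.

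Let $v\in V$ have an orbit of maximal dimension, and put $\mathfrak s=(\mathfrak k\cdot v)^\perp$. The connected stabilizer $L_v$ is reductive and fixes $\mathfrak s$ pointwise, and $\mathfrak l=\mathfrak k+\mathfrak l_v$. So $Y=L_v/(K\cap L_v)_0$ is locally identified with $L/K$. (These spaces also occur in Yakimova's commutativity criterion [Y06].)

Define $\pi(x,y)=(\operatorname{pr}_{\mathfrak s}x,y)$. Condition (a) of Lemma 1.4.2 holds by translation invariance, and (b) follows from the slice representation at $v$. Condition (c) holds with $\lambda=v$, because $\langle v,Zx\rangle=-\langle Zv,x\rangle$ cannot vanish for all $Z\in\mathfrak k$ when $0\neq x\in\mathfrak k\cdot v$. Hence $Y$ is unobstructed.

By Theorem 3.2.2, all $L_v$-invariant symmetric tensors on $L/K$ are parallel. The $L$-invariant metric is one of them, so the connection in question is its Levi-Civita connection. An element of $\mathcal P(X)$ is a function $p(v,\eta)$ on $V^*\times T^*(L/K)$, and $p(v,\cdot)$ is $L_v$-invariant. It is therefore parallel for a dense set of $v$, hence for all $v$. Now apply Lemma 1.1.3. ∎

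### 4.3. Non-unimodular groups

**Theorem 4.3.1.** *If $G$ is not unimodular and $X$ is unobstructed, then $X$ is of type (H).*

**Proof.** Let $G_1\supseteq K$ be the identity component of the kernel of the modular function. It is unimodular. By Lemma 1.4.1, Proposition 1.3.1 and Theorem 4.2.1, $X_1=G_1/K$ is of type (S) and $\mathcal P_1=\mathcal P(X_1)$ is commutative.

Choose a $K$-fixed $H\in\mathfrak g\setminus\mathfrak g_1$, and use the coordinates $(t,g_1K)\mapsto g_1\exp(tH)K$. The field $\partial_t$ is invariant. If $\sigma$ is the variable dual to $t$, then $\mathcal P(X)=\mathcal P_1[\sigma]$, and $\delta=\{\sigma,\cdot\}$ is a degree preserving derivation of $\mathcal P_1$.

Let $c\in\mathcal P_1$ be a positive definite quadratic form, and let $p\in\mathcal P_1$ be homogeneous of degree $d$. By Proposition 1.3.1(i), $\{\sigma^2/c,\,p^2/c^d\}=0$, that is,
$$2c\,\delta p=d\,p\,\delta c .$$
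We claim that $\delta c\in\mathbb Rc$. This is clear if $n=2$ or $\mathcal P_1=\mathbb R[c]$. Otherwise $c$ is irreducible over $\mathbb R$ and fails to divide some $p$ of positive degree, so it divides $\delta c$.

Thus $\delta p=\kappa d\,p$ for a constant $\kappa$. We have $\kappa\ne0$, because $\partial_t$ has divergence $\pm\operatorname{tr}\operatorname{ad}H\neq0$. Normalize $H$ so that $\kappa=1$. The leaves $t={\rm const}$ are homogeneous and mutually isometric, while the flow of $\partial_t$ rescales their metrics. Hence they are flat. In flat coordinates $x$ on $X_1$, the elements of $\mathcal P_1$ have constant coefficients. So $\mathbb D(X)$ is generated by $D_t=-i\partial_t$ and the operators $e^{dt}p(D_x)$.

If $n=2$ or $\mathcal P_1=\mathbb R[|\xi|^2]$, then $X$ is of type (H). Otherwise some homogeneous invariant is non-constant on the unit sphere. Squaring it and subtracting a multiple of a power of $|\xi|^2$, we find $p\in\mathcal P_1$ of even degree $d$ and a unit vector $\xi_0$ with $p(\xi_0)=0$ and $\ell:=dp_{\xi_0}\ne0$. Put $\mathbf p=e^{dt}p(D_x)$, $\mathbf c=e^{2t}|D_x|^2$ and
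$$D_\pm=\mathbf pD_t-\mathbf c^{d/2}\pm i\big(\mathbf c^{d/2-1}D_t^4-\mathbf c^{d/2}\big).$$
Conjugation by $e^{i\langle\xi_0,x\rangle/h^2}$ turns $h^{2d}D_\pm$ into an operator as in Lemma 1.2.3, with symbol
$$e^{dt}\big(\ell(\eta)\sigma-1\pm i(e^{-2t}\sigma^4-1)\big).$$
This vanishes at $t=0$, $\sigma=1$, $\ell(\eta)=1$, and the bracket of its real and imaginary parts is $\mp2$ there. So one of the $D_\pm$ has peaks, with $\tau=h^{-2}$. This is a contradiction. ∎

## 5. Solvability

It remains to show that the spaces which survive have the required property.

### 5.1. Spaces of type (H)

**Proposition 5.1.1.** *Let $X$ be of type (H) and $0\neq D\in\mathbb D(X)$. Then $\|u\|_{L^2}\le C\|Du\|_{L^2}$ for all test functions $u$ supported sufficiently near $o$, and $D$ is locally solvable.*

**Proof.** Take the Fourier transform in $x$, and put $r=|\xi|e^t$. Then $D$ becomes $P=\sum_{j\le m}a_j(r)\partial_t^j$, with polynomials $a_j$ and $a_m\ne0$. For $n=2$ we treat the two signs of $\xi$ separately. Note that $\partial_t=r\partial_r$.

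Over the field of formal Puiseux series in $1/r$ there is a factorization $P=a_m(\partial_t-b_m)\cdots(\partial_t-b_1)$ [PS03, Ch. 3]. Truncate each $b_j$ at the order $r^{-A}$, and call the results $\tilde b_j$ and $\tilde P$. Then $P-\tilde P$ has order less than $m$. Its coefficients are $O(r^{B-A})$, with $B$ independent of $A$.

For large $r$ the function $\operatorname{Re}\tilde b_j$ does not change sign. Integrating from the appropriate end of the interval, we get for large $|\xi|$ and $v\in C_c^\infty(-1,1)$
$$\|v\|_{L^2}\le2\|(\partial_t-\tilde b_j)v\|_{L^2}.$$
Put $v_0=v$ and $v_j=(\partial_t-\tilde b_j)v_{j-1}$. Then $\|v_j\|\le2^m\|v_m\|\le C\|\tilde Pv\|$ for all $j$. For $j<m$, the derivative $\partial_t^jv$ is a combination of $v_0,\dots,v_j$ with coefficients $O(|\xi|^{B'})$, where $B'$ is independent of $A$. Taking $A>B+B'$, we can absorb $(P-\tilde P)v$. Thus there is $\rho$ such that $\|v\|\le C\|Pv\|$ for $|\xi|\ge\rho$.

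If the support of $u$ in $x$ is small enough, then the frequencies $|\xi|\le\rho$ carry at most half of $\|u\|_{L^2}^2$. This proves the inequality. The transpose of $D$ with respect to $dt\,dx$ again lies in $\mathbb D(X)$. Applying the inequality to it and using the Hahn–Banach theorem gives local solvability. ∎

**Proof of Theorem 1.1.2.** Necessity follows from Lemma 1.2.2 and Theorems 4.2.1 and 4.3.1. Sufficiency follows from Propositions 5.1.1 and A.1. ∎

### 5.2. Consequences and examples

**Corollary 5.2.1.** *On a commutative space which is not of type (S), some non-zero invariant operator is not locally solvable. This applies in particular if some invariant metric is not locally symmetric.*

**Proof.** Spaces of type (H) are not commutative. On a space of type (S), all invariant metrics have the same connection. ∎

**Corollary 5.2.2.** *All non-zero left-invariant differential operators on a connected Lie group are locally solvable if and only if the group is abelian or is the $ax+b$ group.*

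**Proof.** For $K=\{\mathbf 1\}$, type (S) means that all left-invariant fields are parallel, so that they commute. Type (H) forces $n=r(X)=2$. ∎

**Example 5.2.3.** Type (S) is a property of the action and not only of the manifold. The spaces $G_2/{\rm SU}(3)=S^6$ and ${\rm Spin}(7)/G_2=S^7$ are of type (S), although the pairs are not symmetric. The commutative space ${\rm Spin}(9)/{\rm Spin}(7)=S^{15}$ is not of type (S), since it has invariant metrics which are not round.

## A. Appendix: Spaces of type (S)

For the non-compact type the next result is Helgason's [H64]. Compact factors are handled by continuing the spherical functions in the spectral parameter, as in [ÓS08]. We claim no novelty here.

**Proposition A.1.** *If $X$ is of type (S), then every non-zero $D\in\mathbb D(X)$ is locally solvable.*

**Proof.** The operator $D$ has parallel coefficients. So we may assume that $X=X_c\times X_{nc}\times\mathbb R^k$ is a simply connected symmetric space, with factors of compact, non-compact and Euclidean type, and that $G$ is its transvection group.

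On $X_c$ choose $\mathfrak t$ in Subsection 2.1 so that $\Lambda\subseteq\mathfrak q$. By Lemma 2.1.1(ii) we can normalize $f_\nu(o)=1$, and then $|f_\nu|\le1$. Near $o$ we have $f_\nu=e^{i\langle\nu,w\rangle}$ with an analytic map $w$. Hence
$$\int_Ke^{i\langle\nu,w(kx)\rangle}\,dk$$
extends the spherical functions of $X_c$ to all complex $\nu$ on a fixed small ball. This extension is bounded for $\nu$ within distance one of $\Lambda$.

Multiply by the spherical functions of the other two factors. On a small ball $\Omega$ we obtain functions $\varphi_\zeta$, entire in $\zeta$, with $D\varphi_\zeta=\gamma(\zeta)\varphi_\zeta$ for a polynomial $\gamma\ne0$. They are uniformly bounded for $\zeta$ within distance one of the support of the spherical Plancherel measure.

For $u\in C_c^\infty(\Omega)$ put $\hat u(\zeta)=\int u\varphi_\zeta$. Malgrange's division lemma, followed by integration by parts with the Laplacian, gives for $\zeta$ in that support and every $j$
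$$|\hat u(\zeta)|\le C\sup_{|z|\le1}|(\gamma\hat u)(\zeta+z)|\le C_j(1+|\zeta|)^{-2j}\|D^tu\|_{2j}.$$
The Plancherel measure has polynomial growth, so the inversion formula yields $|u(o)|\le C\|D^tu\|_{2j}$ for large $j$. By the Hahn–Banach theorem there is $E\in\mathcal D'(\Omega)$ with $DE=\delta_o$. We average $E$ over $K$ and cut it off. Convolution with it then solves $Du=f$ on a smaller ball. ∎
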